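\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofof}[1]{\noindent{\bf #1.}}
\newcommand{\done}{\hfill$\Box$\vskip 0.08in}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal regularity for the Dirichlet problem for self-adjoint
elliptic systems in star-shaped, convex and ellipsoidal cones
\thanks{2020 {\it Math Subject Classification.} Primary 35J58, 35B65.
Secondary 35J57, 47A56, 52A20, 52A30.
\newline
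{\it Key words}: higher order elliptic systems, Dirichlet problem,
conical singularities, Lipschitz domains, Besov spaces, Rellich identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the cone in $\RR^n$, $n\geq 3$, over a bounded base $P$. We study
the number of derivatives, beyond those provided by the energy, which
solutions of the Dirichlet problem gain at the vertex simultaneously for all
formally positive self-adjoint elliptic systems, of any order and size.

This number is $0$ if $P$ is not star-shaped. It is exactly $1/2$ for every
star-shaped base which is not convex. For convex bases it lies between $1/2$
and $1$, and it equals $1$ if and only if $P$ is an ellipsoid.
\end{abstract}

\section{Introduction}

Two mechanisms are known to give regularity for the Dirichlet problem in a
nonsmooth domain for a whole class of elliptic systems at once. One is
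flatness. Maz'ya, Mitrea and Shaposhnikova \cite{MMS} proved well-posedness
with data in a prescribed Besov space when the unit normal and the
coefficients have small mean oscillation. The other is self-adjointness.
Through identities of Rellich type it yields half a derivative more than the
energy in every Lipschitz domain, however large the oscillation of the normal
(\cite{DKV}, \cite{KM1}, \cite{PV}). This paper asks what the self-adjoint
theory can deliver in a {\it given} domain. We treat conical boundary points
at which the domain lies strictly on one side of a hyperplane.

Let $n\geq 3$ and $d=n-1$. By a {\it base} we mean a bounded domain
$P\subset\RR^d$ which is the interior of its closure and which, up to a null
set, is a finite union of Lipschitz subdomains. Bounded Lipschitz domains and
bounded polyhedral domains are bases. Put
\begin{equation}\label{cone}
K=\{x=(x',x_n)\in\RR^n:\ x_n>0,\ x'/x_n\in P\}.
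\end{equation}
The {\it kernel} $P_*$ is the set of points $e\in\overline P$ such that
$[y,e]\subset\overline P$ for all $y\in\overline P$. It is compact and convex.
We call $P$ {\it star-shaped} if $P_*\neq\emptyset$. When $P_*$ has interior
points, $K$ lies above a Lipschitz graph.

A {\it positive system} is an operator
\begin{equation}\label{L}
L=(-1)^m\sum_{|\gamma|=|\eta|=m}A_{\gamma\eta}\,\partial^{\gamma+\eta}
\end{equation}
with constant $l\times l$ matrix coefficients, such that the block matrix
$A=(A_{\gamma\eta})$ is Hermitian and positive definite. A number
$\lambda\in\CC$ is an {\it exponent} of $L$ in $K$ if $Lu=0$ in $K$ for some
\begin{equation}\label{hom}
u(x)=x_n^{\lambda}\,\phi(x'/x_n),\qquad 0\neq\phi\in H^m_0(P)^l .
\end{equation}
By Kondrat'ev's theory (\cite{Ko}, \cite{KMR}), the exponents govern the
behavior of all solutions near the vertex. We call
\begin{equation}\label{gain}
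\tau=\re\lambda-m+n/2
\end{equation}
the {\it gain} of $\lambda$. The function (\ref{hom}) has finite energy near
the vertex exactly when $\tau>0$, and its homogeneity is compatible with
membership in $H^{m+t}$ when $t<\tau$.

Let $\sigma(K)$ be the infimum of the positive gains over all positive
systems, with $m$ and $l$ arbitrary. Let $\sigma_1(K)$ be the same infimum
over positive systems of second order with real coefficients. Then
$\sigma(K)\leq\sigma_1(K)$, and both numbers are invariant under linear
changes of variables. The principal result is the following classification.

\begin{theorem}\label{main}
Let $K\subset\RR^n$, $n\geq 3$, be the cone over a base $P$.
\begin{itemize}
\item[\rm(i)] If $P$ is an ellipsoid, then $\sigma(K)=\sigma_1(K)=1$.
\item[\rm(ii)] If $P$ is convex but not an ellipsoid, then
$1/2\leq\sigma(K)\leq\sigma_1(K)<1$.
\item[\rm(iii)] If $P$ is star-shaped but not convex, then
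$\sigma(K)=\sigma_1(K)=1/2$.
\item[\rm(iv)] If $P$ is not star-shaped, then $\sigma(K)=\sigma_1(K)=0$.
In fact, every $\lambda$ with $1-n/2\leq\re\lambda\leq 1$ is then a limit of
exponents of real positive systems of second order.
\end{itemize}
\end{theorem}

Thus quadratic cones enjoy twice the gain of the Lipschitz theory, for all
positive systems, and no other cone of the form (\ref{cone}) does. An
arbitrarily small dent in a convex base brings the gain down to at most the
Lipschitz value. Once the kernel is empty nothing is left. For example, in a
pyramid in $\RR^3$ over a U-shaped polygon there are real symmetric systems
with finite energy solutions homogeneous of a degree as close to $-1/2$ as we
wish.

In \cite{MMS} two general questions are singled out. Question I asks in which
Besov spaces the Dirichlet problem is well-posed. Question II asks which
domains and operators are admissible for a given space. Boundary data in
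$B^s_p(\partial\Omega)$ for a second order system correspond there to
gradients in $L_p(\Omega,\rho^{ap}dx)$, where $\rho$ is the distance to
$\partial\Omega$ and $a=1-s-1/p$. In this language Theorem~\ref{main} has the
following consequence.

\begin{corollary}\label{besov}
Let $\Omega$ be a bounded domain which coincides with $K$ near the origin.
Let $1<p<\infty$, $0<s<1$ and $a=1-s-1/p$. Assume that for every real positive
system $L$ of second order the solution $u\in H^1_0(\Omega)$ of
$Lu=\operatorname{div}F$ satisfies
\begin{equation}\label{west}
\|\rho^a\nabla u\|_{L_p(\Omega)}\leq C_L\,\|\rho^aF\|_{L_p(\Omega)},
\qquad F\in C_0^\infty(\Omega).
\end{equation}
Then
\begin{equation}\label{region}
\Bigl|\,s-\frac12-(n-1)\Bigl(\frac1p-\frac12\Bigr)\Bigr|\leq\sigma_1(K).
\end{equation}
In particular, if $P$ is not star-shaped, then $a=0$ forces $p=2$, and $p=2$
forces $s=1/2$.
\end{corollary}

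The closest earlier result is due to Kozlov and Maz'ya (\cite{KM1}; see also
Chapter~11 of \cite{KMR}). They showed that in a cone lying above a Lipschitz
graph a self-adjoint strongly elliptic system has no exponent with
$|\tau|<1/2$. The lower bound $1/2$ in Theorem~\ref{main} is essentially
theirs. For plane angles smaller than $\pi$ a full derivative is gained; see
Chapter~8 of \cite{KMR}. Parts (i) and (ii) identify the cones (\ref{cone}) to
which this planar fact extends. Particular operators can do better. For
instance, biharmonic functions with zero Dirichlet data have bounded second
derivatives in all convex domains, by a theorem of Mayboroda and Maz'ya
\cite{MM}.

For $L_p$ data in Lipschitz domains, solvability for $p$ near $2$ goes back to
Dahlberg, Kenig and Verchota \cite{DKV} and to Pipher and Verchota \cite{PV}.
Shen \cite{Sh} reached $p=2(n-1)/(n-3)$ for $n\geq4$, which is the exponent
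matching the gain $1/2$. Classical examples of strong conical singularities,
such as that of Maz'ya and Nazarov \cite{MN}, use a cone chosen for the
purpose, typically the exterior of a very thin one. Here the cone is
prescribed and only the operator may be chosen.

The upper bounds rest on a converse to the Rellich method. We consider systems
modeled on nearly incompressible elasticity, in which the divergence is
replaced by a first order operator built from commuting nilpotent matrices. If
a certain Gram determinant of polynomials on $P$ vanishes, such a system has
an exponent near a prescribed value. If none of these determinants vanishes, a
separation argument produces an accretive operator of order $2\tau$ on $K$
which commutes with differentiation. It plays the part of the directional
derivative in the Rellich identity. Its symbol then dictates the geometry of
$P$.

The operator ${\cal C}_\alpha$ of \S2 is a variant of the one behind the
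Cosserat spectrum \cite{Mi}. The passage from polynomials to smooth functions
in \S3 is of the kind used by Ple\'sniak \cite{Pl}. In \S5 we use Nirenberg's
translations in the form given by Savar\'e \cite{Sa}, and M.~Riesz's
fractional powers of the wave operator \cite{Ri}.

Three limitations should be stated. Cones which cannot be put in the form
(\ref{cone}) are not treated. The exact value in (ii) is not determined.
Finally, the systems which approach the infimum depend on $P$, and we have no
bound on their size or ellipticity ratio, so the upper bounds say nothing
about an operator fixed in advance.

Section~2 constructs the singular systems, and Section~3 constructs the
accretive operator. Section~4 draws the geometric conclusions. Section~5
contains the lower bounds. Theorem~\ref{main} and Corollary~\ref{besov} are
proved in Section~6.

\section{Systems of Lam\'e type with a prescribed singularity}

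\subsection{Preliminaries}

After a shear we may assume that $0\in P$. We write $y=x'/x_n$,
$E=y\cdot\nabla_y$ and $(f,g)=\int_P\langle f,g\rangle\,dy$. For a
distribution $f$ on $P$ and $1\leq j\leq d$,
\begin{equation}\label{der}
\partial_j\bigl[x_n^{-\alpha}f(y)\bigr]=x_n^{-\alpha-1}(\partial_jf)(y),
\qquad
\partial_n\bigl[x_n^{-\alpha}f(y)\bigr]=-x_n^{-\alpha-1}((E+\alpha)f)(y).
\end{equation}
Throughout the paper the complex numbers $\alpha,\beta$ and the real numbers
$\tau,\omega$ are related by
\begin{equation}\label{ab}
\alpha=n/2-\tau+i\omega,\qquad \beta=n-\bar\alpha=\alpha+2\tau .
\end{equation}
Thus $\lambda=m-\alpha$ has gain $\tau$. Since the formal adjoint of $E$ is
$-E-d$,
\begin{equation}\label{adj}
(E+\alpha)^*=-(E+\beta-1).
\end{equation}

We call $\alpha$ {\it attainable} if $1-\alpha$ is a limit of exponents of
real positive systems of second order. If $0<\tau<\sigma_1(K)$, then $\alpha$
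is not attainable. The word ``real'' can be dropped from this definition.
Indeed, let $L=L_1+iL_2$ be positive, with $L_1,L_2$ real, and let $Lu=0$.
Then $(u,-iu)$ solves the real positive system with rows $(L_1,-L_2)$ and
$(L_2,L_1)$.

On functions of degree $1-\alpha$ the Laplacian acts as
\[
\Delta_\alpha=\Delta_y+(E+\alpha)(E+\alpha-1):\
H^1_0(P)\longrightarrow H^{-1}(P).
\]
By (\ref{adj}), $\Delta_\alpha^*=\Delta_\beta$, and $-\Delta_{n/2}$ is
positive definite. The difference $\Delta_\alpha-\Delta_{n/2}$ is compact, so
$\Delta_\alpha$ is Fredholm of index zero. If it has a kernel and
$\lambda=1-\alpha$, then $\lambda(\lambda+n-2)$ is a Dirichlet eigenvalue of a
subdomain of a hemisphere, and so is at least $n-1$. Then $\lambda\geq1$ or
$\lambda\leq 1-n$. Hence $\Delta_\alpha$ is invertible for $0<\re\alpha<n$.

\subsection{An overdetermined system of first order}

Let $C_1,\dots,C_d$ be commuting nilpotent $N\times N$ matrices. For
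$\CC^N$-valued functions $w$ and $u_1,\dots,u_d$ on $K$ put
\[
Zw=(\partial_jw+C_j\partial_nw)_{1\leq j\leq d},\qquad
Bu=\sum_{j=1}^d(\partial_ju_j+C_j^*\partial_nu_j).
\]
On functions of degree $-\alpha$ and $1-\alpha$, respectively, these operators
become
\[
Z_\alpha w=(\partial_jw-C_j(E+\alpha)w)_{j},\qquad
B_\alpha\phi=\sum_{j}(\partial_j\phi_j-C_j^*(E+\alpha-1)\phi_j).
\]
We regard $Z_\alpha$ as a map from $L_2(P)^N$ to $H^{-1}(P)^{dN}$, and
$B_\alpha$ as a map from $H^1_0(P)^{dN}$ to $L_2(P)^N$. By (\ref{adj}),
$B_\alpha=-Z_\beta^*$. Let $W_\alpha=\ker Z_\alpha$.

\begin{lemma}\label{kernel}
The space $W_\alpha$ consists of the polynomials $(I-y\cdot C)^{-\alpha}c$,
$c\in\CC^N$, and so has dimension $N$. Moreover,
\begin{equation}\label{necas}
\|w\|_{L_2(P)}\leq
c_\alpha\bigl(\|Z_\alpha w\|_{H^{-1}(P)}+\|w\|_{H^{-1}(P)}\bigr).
\end{equation}
\end{lemma}

\proofof{Proof} We have $y\cdot Z_\alpha w=(I-y\cdot C)(E+\alpha)w-\alpha w$,
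and $(I-y\cdot C)^{-1}$ is a polynomial. Hence
\begin{equation}\label{grad}
\partial_jw=(Z_\alpha w)_j
+C_j(I-y\cdot C)^{-1}\bigl(y\cdot Z_\alpha w+\alpha w\bigr).
\end{equation}
If $Z_\alpha w=0$, this says that $(I-y\cdot C)^{\alpha}w$ has zero gradient
in the connected set $P$. The converse is a direct computation. Ne\v{c}as'
inequality \cite{Ne},
\[
\|w\|_{L_2}\leq c\,(\|\nabla w\|_{H^{-1}}+\|w\|_{H^{-1}}),
\]
holds in bounded Lipschitz domains, and therefore in $P$ by summation.
Together with (\ref{grad}) it gives (\ref{necas}).
\done

\subsection{The penalized system}

For $\varepsilon>0$ the operator
\begin{equation}\label{lame}
L_\varepsilon=-\Delta-\varepsilon^{-1}ZB
\end{equation}
is a positive system, with energy density $|\nabla u|^2+\varepsilon^{-1}|Bu|^2$.

\begin{proposition}\label{penal}
Let $0<\re\alpha_0<n$ and $\beta_0=n-\bar\alpha_0$. If some nonzero
$w\in W_{\alpha_0}$ is orthogonal to $W_{\beta_0}$ in $L_2(P)^N$, then
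$\alpha_0$ is attainable.
\end{proposition}

\proofof{Proof} In the strip $0<\re\alpha<n$ consider the holomorphic family
\[
{\cal C}_\alpha=B_\alpha\Delta_\alpha^{-1}Z_\alpha
\]
of bounded operators on $L_2(P)^N$. We have ${\cal C}_\alpha^*={\cal C}_\beta$
and $W_\alpha\subset\ker{\cal C}_\alpha$. The operator
${\cal C}_{n/2}=Z_{n/2}^*(-\Delta_{n/2})^{-1}Z_{n/2}$ is self-adjoint and its
kernel is exactly $W_{n/2}$. By (\ref{necas}) and the compactness of the
embedding $L_2(P)\subset H^{-1}(P)$, its essential spectrum lies in
$(0,\infty)$. Each of the three factors of ${\cal C}_\alpha$ changes by a
compact operator when $\alpha$ changes. Therefore $0$ is an isolated
eigenvalue of ${\cal C}_\alpha$ of finite algebraic multiplicity
$N(\alpha)\geq N$, and $N(n/2)=N$.

Near any point of the strip, restrict ${\cal C}_\alpha$ to the range of its
Riesz projection for a small fixed disc about $0$. The determinant of
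$\varepsilon+{\cal C}_\alpha$ on this range has the form
$\varepsilon^Ng(\alpha,\varepsilon)$, where $g$ is a polynomial in
$\varepsilon$ with coefficients holomorphic in $\alpha$. Also,
$N(\alpha)>N$ if and only if $g(\alpha,0)=0$. So
$\Sigma=\{\alpha:N(\alpha)>N\}$ is an analytic subset of the strip. It does
not contain $n/2$, and hence is discrete.

We claim that $\alpha_0\in\Sigma$. Otherwise the kernels of
${\cal C}_{\alpha_0}$ and of its adjoint both have dimension $N$, and so are
equal to $W_{\alpha_0}$ and $W_{\beta_0}$. Then $w$ lies both in the kernel
and in the range of ${\cal C}_{\alpha_0}$. This gives a Jordan chain, so that
$N(\alpha_0)>N$ after all.

Thus $\alpha_0$ is an isolated zero of $g(\cdot,0)$. By Hurwitz's theorem, for
small $\varepsilon>0$ the function $g(\cdot,\varepsilon)$ has a zero
$\alpha=\alpha_\varepsilon$, with $\alpha_\varepsilon\to\alpha_0$. Choose
$v\neq0$ with ${\cal C}_\alpha v=-\varepsilon v$ and put
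$\phi=\Delta_\alpha^{-1}Z_\alpha v\in H^1_0(P)^{dN}$. Then
$B_\alpha\phi=-\varepsilon v$. Hence $\phi\neq0$ and
$\Delta_\alpha\phi+\varepsilon^{-1}Z_\alpha B_\alpha\phi=0$. In other words,
$1-\alpha_\varepsilon$ is an exponent of $L_\varepsilon$.
\done

\section{Accretive operators commuting with differentiation}

\subsection{Statement of the result}

Let ${\cal D}$ be the set of complex affine functions $\ell$ on $\RR^d$ which
take no value in $(-\infty,0]$ on the convex hull of $\overline P$. It is an
open subset of $\CC^{n}$, star-shaped with respect to the constant function
$1$. Arguments and powers are always the principal ones. For $\ell\in{\cal D}$
put
\begin{equation}\label{I}
I(\ell)=(\ell^{-\beta},\ell^{-\alpha})
=\int_P|\ell(y)|^{-n}\,e^{2(\omega-i\tau)\arg\ell(y)}\,dy .
\end{equation}

\begin{theorem}\label{mult}
Assume that $0<\tau<n/2$, $2\tau\notin\ZZ$, and that $\alpha$ is not
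attainable. Then there is a distribution $\mu$ on $\RR^d$ with
$\supp\mu\subset P_*$ and $|\mu(1)|=1$, such that the function
$M(\ell)=\mu(\ell^{2\tau})$ satisfies
\begin{equation}\label{MI}
\re\bigl[M(\ell)\,I(\ell)\bigr]\geq0,\qquad\ell\in{\cal D}.
\end{equation}
In particular, $P$ is star-shaped.
\end{theorem}

Note that $M$ is defined and holomorphic on the set of all $\ell$ which take
no value in $(-\infty,0]$ on $P_*$. The hypotheses of Theorem~\ref{mult}
remain in force for the rest of this section.

\subsection{A finite-dimensional alternative}

Let ${\cal P}_k$ be the space of complex polynomials on $\RR^d$ of degree at
most $k$, with the inner product of $L_2(P)$. On polynomials define
\[
R_j^\alpha=(E+\alpha)^{-1}\partial_j,\qquad 1\leq j\leq d.
\]
These operators commute and lower the degree. Write
$(z)_j=z(z+1)\cdots(z+j-1)$, and let $G$ multiply homogeneous polynomials of
degree $j$ by $(\beta)_j/(\alpha)_j$. Then $R_j^\beta G=GR_j^\alpha$.

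Let ${\cal T}_k$ be the space of operators $T=G\,c(R_1^\alpha,\dots,R_d^\alpha)$
on ${\cal P}_k$, where $c$ is a polynomial of degree at most $k$. The operator
$T$ determines $c$, so $\dim{\cal T}_k=\dim{\cal P}_k$. Also,
\begin{equation}\label{inter}
R_j^\beta T=TR_j^\alpha,\qquad T\in{\cal T}_k .
\end{equation}

\begin{lemma}\label{alt}
For every $k$ there is $T\in{\cal T}_k$ with $T+T^*\geq0$ and $T+T^*\neq0$.
\end{lemma}

\proofof{Proof} Suppose not. Then the real linear space
$\{T+T^*:T\in{\cal T}_k\}$ misses the compact convex set of nonnegative
operators of trace one. By separation there is a positive definite $X$ with
$\re\tr(XT)=0$ for all $T\in{\cal T}_k$. Since ${\cal T}_k$ is a complex
space, $\tr(XT)=0$. Let $N=\dim{\cal P}_k$, and let $w_1,\dots,w_N$ be the
image under $X^{1/2}$ of an orthonormal basis. For the column $w=(w_i)$, with
operators acting on each entry, we obtain
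\begin{equation}\label{orth}
(Tw,w)=0,\qquad T\in{\cal T}_k .
\end{equation}

As the $w_i$ form a basis of ${\cal P}_k$, there are commuting nilpotent
matrices $C_j$ with $R_j^\alpha w=C_jw$. For these matrices $w\in W_\alpha$.
By (\ref{inter}), $R_j^\beta Tw=C_jTw$, so $Tw\in W_\beta$. The map
$T\mapsto Tw$ is injective, and Lemma~\ref{kernel} shows that its range is all
of $W_\beta$. By (\ref{orth}) and Proposition~\ref{penal}, $\alpha$ is
attainable, contrary to the assumption.
\done

\begin{lemma}\label{limit}
There is a formal power series $c$ with $|c(0)|=1$ such that the operator
$T=G\,c(R^\alpha)$ satisfies, for all $k$ and all $Q\in{\cal P}_k$,
\begin{equation}\label{Tbound}
\re(TQ,Q)\geq0,\qquad
\|TQ\|_{L_2(P)}\leq C(k+1)^{d+2\tau}\|Q\|_{L_2(P)} .
\end{equation}
\end{lemma}

\proofof{Proof} Let $T_k=G\,c_k(R^\alpha)$ be given by Lemma~\ref{alt}. In an
orthonormal basis adapted to ${\cal P}_0\subset{\cal P}_1\subset\cdots$ it is
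triangular. Its diagonal entries in degree $j$ are
$c_k(0)(\beta)_j/(\alpha)_j$. Since $\tr(T_k+T_k^*)>0$, we have $c_k(0)\neq0$,
and we normalize $|c_k(0)|=1$.

For $j\leq k$ let $T_{kj}$ be the restriction of $T_k$ to ${\cal P}_j$, and
let $S=T_{kj}+T_{kj}^*\geq0$. The diagonal entries of $T_{kj}$ are
$O((j+1)^{2\tau})$, so $\tr S\leq C(j+1)^{d+2\tau}$. The nonzero off-diagonal
entries of $T_{kj}$ are entries of $S$, and the Hilbert--Schmidt norm of $S$
is at most $\tr S$. Therefore $\|T_{kj}\|\leq C(j+1)^{d+2\tau}$, with $C$
independent of $j$ and $k$. A diagonal subsequence of the $T_k$ converges on
each ${\cal P}_j$ to the required operator.
\done

Consider the formal series in $\xi\in\CC^d$
\[
(1-\xi\cdot y)^{-\alpha}=\sum_{j\geq0}\frac{(\alpha)_j}{j!}\,(\xi\cdot y)^j .
\]
Its coefficients span all polynomials in $y$, and $R_j^\alpha$ acts on it as
multiplication by $\xi_j$. So $T$ is characterized by
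\begin{equation}\label{gen}
T\bigl[(1-\xi\cdot y)^{-\alpha}\bigr]=c(\xi)\,(1-\xi\cdot y)^{-\beta}.
\end{equation}

\subsection{An integral representation}

Fix a closed cube ${\cal Q}\supset P$ centered at $0$. We use three classical
facts about polynomials on a cube (see \cite{Ti}). By Markov's inequality,
differentiation on ${\cal P}_k$ has norm $O(k^2)$ in the maximum norm. By
Nikol'ski\u{\i}'s inequality, the maximum norm on ${\cal P}_k$ is at most
$C(k+1)^d$ times the $L_2$ norm. Finally, the partial sums
$S_kf\in{\cal P}_k$ of the Chebyshev expansion converge rapidly: for all $r,j$
there is $r'$ with
\begin{equation}\label{cheb}
\|f-S_kf\|_{C^r({\cal Q})}\leq C(k+1)^{-j}\|f\|_{C^{r'}({\cal Q})}.
\end{equation}

Let $\Lambda$ multiply homogeneous polynomials of degree $j$ by
$(\alpha)_j/(-2\tau)_j$. Euler's beta integral shows that $\Lambda Q$ is a
constant multiple of
\[
(E-2\tau)_n\int_0^1Q(ty)\,t^{\alpha-1}(1-t)^{n-\beta-1}\,dt .
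\]
Hence the norm of $\Lambda$ on ${\cal P}_k\subset C({\cal Q})$ grows at most
like a power of $k$. Define
\[
\mu(Q)=(T\Lambda Q)(0).
\]
By (\ref{Tbound}) and Nikol'ski\u{\i}'s inequality on a small cube in $P$
around $0$, the norm of $\mu$ on ${\cal P}_k\subset C({\cal Q})$ also grows at
most like a power of $k$. By (\ref{cheb}), $\mu(f)=\lim\mu(S_kf)$ defines a
distribution with $|\mu(f)|\leq C\|f\|_{C^r({\cal Q})}$ for some $r$. From
(\ref{gen}),
\begin{equation}\label{moments}
\mu\bigl[(1-\xi\cdot y)^{2\tau}\bigr]=c(\xi)
\end{equation}
as formal series. In particular $|\mu(1)|=1$.

Next let $b$ be the distribution on $\RR$, supported in $[0,1]$, given by
\[
b=\frac{\Gamma(\alpha)}{\Gamma(-2\tau)\Gamma(\beta)}\;
t_+^{-2\tau-1}(1-t)_+^{\beta-1},
\]
with the finite part taken at $t=0$. Its moments are
$b[t^j(1-t)^k]=(-2\tau)_j(\beta)_k/(\alpha)_{j+k}$. It follows that
\begin{equation}\label{feyn}
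b\bigl[((1-t)z_0+tz_1)^{-\alpha}\bigr]=z_0^{-\beta}z_1^{2\tau}
\end{equation}
whenever the segment $[z_0,z_1]$ misses $(-\infty,0]$. Indeed, the two sides
have the same Taylor series at $z_0=z_1=1$, and the set of such pairs is
connected.

For $f\in C^\infty(\RR^d)$ put
\begin{equation}\label{Tmu}
T^\mu f(y)=(\mu_e\otimes b_t)\bigl[f((1-t)y+te)\bigr].
\end{equation}
Then $\max_{\cal Q}|T^\mu f|\leq C\|f\|_{C^r({\cal Q})}$ for some $r$. By
(\ref{moments}) and (\ref{feyn}), $T^\mu$ satisfies (\ref{gen}), so
$T^\mu=T$ on polynomials. Applying (\ref{Tbound}) to $S_kf$ and using
(\ref{cheb}), we find that for all $f\in C^\infty(\RR^d)$
\begin{equation}\label{local}
\re(T^\mu f,f)\geq0,\qquad\mbox{and}\qquad
f=0\mbox{ on }P\ \Longrightarrow\ T^\mu f=0\mbox{ on }P .
\end{equation}

\subsection{The support of $\mu$}

Formula (\ref{Tmu}) samples $f$ along the segments joining $y$ to $\supp\mu$.
We now show that the contributions from outside $\overline P$ cannot cancel.

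\begin{lemma}\label{support}
The support of $\mu$ is contained in $P_*$.
\end{lemma}

\proofof{Proof} Let $e_0\notin P_*$. Then there are $y_0\in P$ and
$0<t_0<1$ such that $z_0=(1-t_0)y_0+t_0e_0\notin\overline P$. Choose
$\delta>0$ with $B(y_0,2\delta)\subset P$ and
$B(z_0,2\delta)\cap\overline P=\emptyset$. Let $\psi\in C_0^\infty(B(0,\delta))$
and $\tilde\mu=\mu*\psi$. From (\ref{Tmu}),
\[
T^{\tilde\mu}f(y)=\int\psi(v)\,T^\mu[f(\cdot+v)](y-v)\,dv .
\]
By (\ref{local}), $T^{\tilde\mu}f(y)=0$ if $y\in B(y_0,\delta)$ and
$f\in C_0^\infty(B(z_0,\delta))$. For such $y$ and $f$ the function
$f((1-t)y+te)$ vanishes for small $t$ and bounded $e$, so no finite part is
needed. The substitution $z=(1-t)y+te$ gives
\[
\int_0^1t^{-2\tau-1-d}(1-t)^{\beta-1}\,
\tilde\mu\Bigl(y+\frac{z-y}{t}\Bigr)\,dt=0,
\qquad y\in B(y_0,\delta),\quad z\in B(z_0,\delta).
\]

Fix $z$, and let $h_0=|z-y_0|$ and $\theta=(z-y_0)/h_0$. Take $y=z-h\theta$
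with $h$ near $h_0$ and substitute $t=h/(h+r)$. We obtain
\[
\int_0^\infty r^{\beta-1}(h+r)^{d-\alpha}\,\tilde\mu(z+r\theta)\,dr=0 .
\]
The number $d-\alpha$ is not an integer, because $2\tau\notin\ZZ$.
Differentiation in $h$ therefore shows that the integrand at $h=h_0$ is
orthogonal to all polynomials in $(h_0+r)^{-1}$. By the Weierstrass theorem,
$\tilde\mu(z+r\theta)=0$ for all $r>0$.

As $z$ runs over $B(z_0,\delta)$, these rays cover a neighborhood of $e_0$
which does not depend on $\psi$. Letting $\psi$ tend to the Dirac mass, we
conclude that $e_0\notin\supp\mu$.
\done

\proofof{End of Proof of Theorem~\ref{mult}} Let $\ell\in{\cal D}$, and let
$f\in C^\infty(\RR^d)$ be equal to $\ell^{-\alpha}$ near the convex hull of
$\overline P$. By Lemma~\ref{support} and (\ref{feyn}),
$T^\mu f=M(\ell)\,\ell^{-\beta}$ on $P$. So (\ref{MI}) follows from
(\ref{local}). Since $\mu\neq0$, the kernel $P_*$ is not empty.
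\done

\section{Geometric consequences of a large gain}

\subsection{A gain above $1/2$ forces convexity}

\begin{lemma}\label{geom}
Let $P$ be star-shaped. Suppose that every real affine function which is
nonnegative on $\overline P$ and positive on $P_*$ has at most one zero in
$\overline P$. Then $P$ is convex.
\end{lemma}

\proofof{Proof} Let $P_\delta$ be the closed $\delta$-neighborhood of $P_*$,
and let $H$ be the convex hull of $\overline P\cup P_\delta$. Given
$z\in\partial H$, take a nonconstant affine $\ell$ with $\ell\geq0$ on $H$ and
$\ell(z)=0$. Then $\ell>0$ on $P_*$. The point $z$ is a convex combination of
zeros of $\ell$ in $\overline P$ and in $P_\delta$. There is at most one of
the former, and $P_\delta$ is convex. Hence $z$ lies on a segment $[y,e]$ with
$y\in\overline P$ and $e\in P_\delta$.

Every point of $H$ lies between a point of $P_*$ and a point of $\partial H$,
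so it too lies on such a segment. By the definition of $P_*$, it is within
$\delta$ of $\overline P$. Letting $\delta\to0$, we see that $\overline P$ is
convex, and so is its interior $P$.
\done

\begin{proposition}\label{half}
If $\sigma_1(K)>1/2$, then $P$ is convex.
\end{proposition}

\proofof{Proof} Apply Theorem~\ref{mult} with $\omega=0$ and
$1/2<\tau<\min\{1,\sigma_1(K)\}$. Then $P$ is star-shaped. Assume that it is
not convex. The function $q=\re M$ is real analytic on the convex open set $U$
of real affine functions which are positive on $P_*$. By (\ref{MI}),
\begin{equation}\label{plus}
q(\ell)\geq0\qquad\mbox{if }\ell>0\mbox{ on }\overline P .
\end{equation}

Let $U_-$ be the set of those $\ell\in U$ which are negative somewhere on
$\overline P$. It is open, and it is nonempty because $P_*\neq\overline P$.
For $\ell\in U_-$ let $v(t)\,dt$ be the image under $\ell$ of Lebesgue measure
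on $P$. The density $v$ is bounded. It is positive near $0$, since $\ell$
changes sign in the domain $P$. If $0$ is a Lebesgue point of $v$, then as
$\delta\downarrow0$
\[
\delta^{n-1}I(\ell\pm i\delta)
=\int_{\RR}|t\pm i|^{-n}e^{-2i\tau\arg(t\pm i)}\,v(\delta t)\,dt
\longrightarrow v(0)\,\kappa\,e^{\mp i\pi\tau},
\]
where
\[
\kappa=\int_{-\pi/2}^{\pi/2}\cos^{n-2}\varphi\,\cos(2\tau\varphi)\,d\varphi
=\frac{\pi\,\Gamma(n-1)}{2^{n-2}\,\Gamma(n/2+\tau)\,\Gamma(n/2-\tau)}>0 .
\]
Thus (\ref{MI}) gives
\begin{equation}\label{two}
\re\bigl[e^{\mp i\pi\tau}M(\ell)\bigr]\geq0 .
\end{equation}
This reasoning applies to $\ell+t$ for almost every small $t$. By continuity,
(\ref{two}) holds on all of $U_-$. Adding the two inequalities and using
$\cos\pi\tau<0$, we get
\begin{equation}\label{minus}
q(\ell)\leq0,\qquad\ell\in U_- .
\end{equation}
If $q$ vanished identically, (\ref{two}) would give $M=0$ on $U_-$, hence on
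$U$. This contradicts $M(1)\neq0$.

By Lemma~\ref{geom} there is $\ell_0\in U$ which is nonnegative on
$\overline P$ and vanishes at two distinct points $y_1,y_2\in\overline P$. Let
$q_j$ be the first nonzero homogeneous term in the Taylor expansion of $q$ at
$\ell_0$, and let $j$ be its degree. Apply (\ref{plus}) and (\ref{minus}) to
$\ell_0+t\ell$ with small $t>0$. We find that
\[
q_j(\ell)\geq0\ \mbox{ if }\ell>0\mbox{ on }\overline P,\qquad
q_j(\ell)\leq0\ \mbox{ if }\ell(y_1)<0\mbox{ or }\ell(y_2)<0 .
\]
The first condition describes an open set, so it contains some $\ell$ with
$q_j(\ell)>0$. Since $q_j(-\ell)\leq0$, the degree $j$ is odd. Now the
nonempty open set $\{\ell:\ell(y_1)\ell(y_2)<0\}$ is symmetric, and the odd
polynomial $q_j$ is nonpositive on it. So $q_j\equiv0$, which is a
contradiction.
\done

\subsection{A gain of $1$ forces an ellipsoid}

Here we let $\omega\to+\infty$. For $\ell\in{\cal D}$ let $\Theta_+(\ell)$ and
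$\Theta_-(\ell)$ be the maximum and the minimum of $\arg\ell$ on $\overline P$.

\begin{lemma}\label{laplace}
Let $P$ be convex, $0<\tau<n/2$ and $\omega>0$. For every $\ell\in{\cal D}$
the number $I(\ell)$ is a positive multiple of
$e^{-2i\tau\Theta_+(\ell)}(1+\zeta)$, where $|\zeta|\leq c(n)/\omega$.
\end{lemma}

\proofof{Proof} Extend $\ell$ to the linear function $x_n\ell(x'/x_n)$ on
$\RR^n$, and consider the convex set $K_1=\{x\in K:|\ell(x)|<1\}$. Let $V(t)$
be the volume of the part of $K_1$ where $\Theta_+-\arg\ell\leq t$. Then
\[
I(\ell)=n\,e^{2(\omega-i\tau)\Theta_+}
\int_{[0,\infty)}e^{-2\omega t}e^{2i\tau t}\,dV(t).
\]
Choose $x_0\in\overline{K_1}$ with $\ell(x_0)=e^{i\Theta_+}$. For $j\geq1$ the
homothety with center $x_0$ and ratio $1/(4j)$ maps $K_1$ into itself. If
$\Theta_+-\arg\ell\leq jt$ at a point of $K_1$, then at its image
$e^{-i\Theta_+}\ell$ has real part at least $1/2$ and imaginary part at most
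$t/4$ in modulus. Hence $V(jt)\leq(4j)^nV(t)$. It follows that
\[
\int te^{-2\omega t}\,dV
\leq\sum_{j\geq1}\frac j\omega\,e^{2-2j}\,V\Bigl(\frac j\omega\Bigr)
\leq\frac{c(n)}{\omega}\,V\Bigl(\frac1\omega\Bigr)
\leq\frac{e^2c(n)}{\omega}\int e^{-2\omega t}\,dV .
\]
It remains to use $|e^{2i\tau t}-1|\leq nt$.
\done

\begin{proposition}\label{one}
If $\sigma_1(K)\geq1$, then $\sigma_1(K)=1$ and $P$ is an ellipsoid.
\end{proposition}

\proofof{Proof} By Proposition~\ref{half}, $P$ is convex. Let
$\tau_*=\min\{\sigma_1(K),3/2\}$. Apply Theorem~\ref{mult} with
$0<\tau<\tau_*$, $2\tau\notin\ZZ$, and with $\omega$ large.

By (\ref{MI}) and Lemma~\ref{laplace}, near each point of ${\cal D}$ the
holomorphic function $M$ omits an open sector with vertex $0$. As
$M\not\equiv0$, the open mapping theorem shows that $M$ has no zeros in
${\cal D}$. Since ${\cal D}$ is simply connected, $M=e^g$ with $g$
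holomorphic and $\re g(1)=0$. For a suitable branch,
\[
|\im g-2\tau\Theta_+|\leq\pi/2+c(n)/\omega\qquad\mbox{on }{\cal D}.
\]
These functions $g$ form a normal family. Letting $\tau\to\tau_*$ and
$\omega\to\infty$, we obtain a holomorphic function $g$ with
\begin{equation}\label{HS}
|\im g-2\tau_*\Theta_+|\leq\pi/2\qquad\mbox{on }{\cal D}.
\end{equation}

Fix $\xi\in\RR^d\setminus\{0\}$, and let $h_-<0<h_+$ be the minimum and the
maximum of $\xi\cdot y$ on $\overline P$. For $z$ in the Riemann sphere slit
along $[h_-,h_+]$, the function $\ell_z(y)=1-\xi\cdot y/z$ belongs to
${\cal D}$. The numbers $\Theta_\pm(\ell_z)$ are, in some order, the arguments
of $1-h_-/z$ and $1-h_+/z$. The function
\[
f(z)=g(\ell_z)-\tau_*\log(1-h_-/z)-\tau_*\log(1-h_+/z)
\]
is holomorphic in the slit sphere, and (\ref{HS}) becomes
\[
\bigl|\im f(z)-\tau_*\bigl(\Theta_+(\ell_z)-\Theta_-(\ell_z)\bigr)\bigr|
\leq\pi/2 .
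\]
The difference $\Theta_+-\Theta_-$ is the angle under which the slit is seen
from $z$. It vanishes at infinity, and it tends to $\pi$ at every point of the
slit other than the two endpoints. The minimum principle for bounded harmonic
functions gives
\[
\im f\geq\pi\tau_*-\pi/2\quad\mbox{everywhere},\qquad\mbox{while}\quad
\im f(\infty)\leq\pi/2 .
\]
Hence $\tau_*=1$, that is, $\sigma_1(K)=1$. Moreover, $\im f$ attains its
minimum at the interior point $\infty$, so $f$ is constant.

Consequently, for small $t$,
\[
e^{g(1-t\xi\cdot y)-g(1)}=(1-t\,h_-(\xi))(1-t\,h_+(\xi)).
\]
The left side is a holomorphic function of $t\xi$ near $0\in\CC^d$. Comparing
Taylor coefficients, we see that $h_++h_-$ is a linear form in $\xi$ and that
$h_+h_-$ is a quadratic form. Then $(h_+-h_-)^2$ is a positive definite
quadratic form. So the support function $h_+$ of $P$ is a linear form plus the
square root of a positive definite quadratic form, and $P$ is an ellipsoid.
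\done

\section{Lower bounds for the gain}

\subsection{Star-shaped bases}

The next lemma is essentially contained in \cite{KM1}. We give a short proof,
following \cite{Sa}, which also covers kernels without interior points.

\begin{lemma}\label{star}
If $P$ is star-shaped, then $\sigma(K)\geq1/2$.
\end{lemma}

\proofof{Proof} Take $e'\in P_*$ and $e=(e',1)$. Then $K+he\subset K$ for
$h>0$. Let $u$ be a solution (\ref{hom}) with gain $\tau>0$, extended by zero.
Let $w=\chi u$, where $\chi\in C_0^\infty(\RR^n)$ equals $1$ near $0$. Then
$w\in H_0^m(K)$, and $Lw=f$ in $K$ with $f=[L,\chi]u\in H^{1-m}(\RR^n)$.

The translate $w_h=w(\cdot-he)$ belongs to $H_0^m(K)$ and has the same energy
as $w$. Denoting the Hermitian form of $L$ by ${\cal A}$, we get
\[
{\cal A}(w_h-w,w_h-w)=-2\re{\cal A}(w,w_h-w)
\leq2\|f\|_{H^{1-m}}\|w_h-w\|_{H^{m-1}}\leq Ch .
\]
Since $w_h=0$ for $x_n<h$, the left side is, for small $h$, at least
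$c\int_{x_n<h}|\nabla^mu|^2\,dx=c'h^{2\tau}$ with $c'>0$. Hence $2\tau\geq1$.
\done

\subsection{The circular cone}

\begin{proposition}\label{round}
If $P$ is an ellipsoid, then $\sigma(K)\geq1$.
\end{proposition}

\proofof{Proof} We may assume that $K=\{|x'|<x_n\}$. Suppose that a positive
system (\ref{L}) has a solution (\ref{hom}) with $\lambda=m-\alpha$ and
$0<\tau<1$. By elliptic regularity, $u$ is smooth in
$\overline K\setminus\{0\}$. Its extension by zero lies in $H^m_{loc}(\RR^n)$.
We shall test the equation with $(\partial_n^2-\Delta_{x'})^\tau u$.

\vskip 0.08in
\noindent{\it Step I: The Laplace transform on the hyperboloid.}
Put $[\xi,x]=\xi_nx_n-\xi'\cdot x'$. The set $\HH=\{x\in K:[x,x]=1\}$ is the
hyperbolic space of dimension $d$, with volume element $dx'/x_n$. Let
$\delta=n/2-1$. Then $x_n^{-t}\in L_2(\HH)$ exactly when $t>\delta$. The
spectrum of $-\Delta_\HH$ is $[\delta^2,\infty)$, and we write
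$-\Delta_\HH=\delta^2+\nu^2$ with a self-adjoint operator $\nu\geq0$.

For $r>0$ the integral operator on $\HH$ with kernel $e^{-r[\xi,x]}$ is the
following function of $\nu$, where $K_{i\nu}$ is the Macdonald function:
\[
2\,(2\pi/r)^{\delta}K_{i\nu}(r).
\]
Indeed, the kernel depends only on the distance, so it suffices to apply it to
the eigenfunction $t^{\delta+i\nu}$ in the half-space model (see \cite{He}).
There $[\xi,x]=(|z|^2+1+t^2)/(2t)$ for $\xi=(0,1)$ and $x=(z,t)$. The integral
in $z$ is Gaussian, and what remains is
$(2\pi/r)^\delta\int_0^\infty t^{i\nu-1}e^{-r(t+1/t)/2}\,dt$.

Let $U$ be homogeneous of degree $-\kappa$ in $K$ and zero outside, where
$\re\kappa<n/2+1$ and $U|_\HH\in L_2(\HH)$. By the Cauchy--Schwarz inequality,
\[
\int_{x_n<1}|U|\,dx=c\int_\HH|U|\,x_n^{\re\kappa-n}\,\frac{dx'}{x_n}<\infty .
\]
The Laplace transform $\widehat U(\xi)=\int e^{-[\xi,x]}U(x)\,dx$, $\xi\in K$,
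is homogeneous of degree $\kappa-n$. Use polar coordinates and the formula
\[
\int_0^\infty r^{z-1}K_{i\nu}(r)\,dr
=2^{z-2}\,\Gamma\Bigl(\frac{z+i\nu}2\Bigr)\Gamma\Bigl(\frac{z-i\nu}2\Bigr),
\qquad\re z>0 .
\]
The integral converges in operator norm, because $|K_{i\nu}|\leq K_0$. With
$z=n/2+1-\kappa$ we obtain
\begin{equation}\label{lap}
\widehat U|_\HH=(2\pi)^\delta\,2^{z-1}\,
\Gamma\Bigl(\frac{z+i\nu}2\Bigr)\Gamma\Bigl(\frac{z-i\nu}2\Bigr)\,U|_\HH .
\end{equation}

\noindent{\it Step II: The multiplier.}
The quotient of the multipliers in (\ref{lap}) for $\kappa=\alpha$ and for
$\kappa=\beta$ is
\[
{\cal M}(\nu)=4^\tau\prod_{\pm}
\frac{\Gamma\bigl(\frac12(1+\tau-i\omega\pm i\nu)\bigr)}
{\Gamma\bigl(\frac12(1-\tau-i\omega\pm i\nu)\bigr)} .
\]
By Stirling's formula, $|{\cal M}(\nu)|\leq C(1+\nu)^{2\tau}$. Multiply the
numerator and the denominator by the conjugate of the denominator, and use
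$\Gamma(\frac12+z)\Gamma(\frac12-z)=\pi/\cos\pi z$. This shows that
${\cal M}(\nu)$ is a positive function of $\nu$ divided by
\[
\cosh\pi\nu+\cos\pi(\tau-i\omega).
\]
For real $\nu$ these numbers fill a closed horizontal ray. Since $0<\tau<1$,
the ray is off the real axis if $\omega\neq0$, and it lies in $(0,\infty)$ if
$\omega=0$. Hence there is a real $\vartheta$ such that
\begin{equation}\label{sector}
\re\bigl[e^{i\vartheta}{\cal M}(\nu)\bigr]>0\qquad\mbox{for all }\nu\geq0 .
\end{equation}

\noindent{\it Step III: The test function.}
For $|\gamma|=m$ let $f_\gamma=\partial^\gamma u|_\HH$. The operator
$\Delta_\HH$ is a quadratic expression in the Lorentz vector fields, which are
linear. So $f_\gamma$ and $\Delta_\HH f_\gamma$ are $O(x_n^{\tau-n/2})$, and
both belong to $L_2(\HH)$. As $\HH$ is complete, $f_\gamma$ lies in the domain
of $\nu^2$, and hence in that of ${\cal M}(\nu)$.

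Let $V_\gamma$ be homogeneous of degree $-\beta$, zero outside $K$, and equal
to ${\cal M}(\nu)f_\gamma$ on $\HH$. By Step~I, $V_\gamma\in L_{1,loc}(\RR^n)$
and
\[
\widehat{V_\gamma}(\xi)=[\xi,\xi]^\tau\,\widehat{\partial^\gamma u}(\xi),
\qquad\xi\in K .
\]
Let $v$ be the $m$-fold primitive in $x_n$ of $V_{(0,\dots,0,m)}$ which
vanishes for $x_n<0$. It is locally integrable, supported in $\overline K$ and
homogeneous of degree $m-\beta$, and $\widehat v=[\xi,\xi]^\tau\widehat u$.
The Laplace transform is injective, so $\partial^\gamma v=V_\gamma$ in
${\cal D}'(\RR^n)$ for all $|\gamma|=m$. Thus $v(\cdot,1)$ belongs to
$W^m_1(\RR^d)$ and vanishes outside the ball $P$. By dilation and
mollification it is a limit in $W^m_1$ of functions from $C_0^\infty(P)$.

\vskip 0.08in
\noindent{\it Step IV: Conclusion.}
By (\ref{der}) and (\ref{adj}), the equation $Lu=0$ implies
\[
\sum_{\gamma,\eta}\int_P\bigl\langle A_{\gamma\eta}\,\partial^\eta u,\,
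\partial^\gamma[x_n^{m-\beta}\psi(y)]\bigr\rangle\Big|_{x_n=1}\,dy=0,
\qquad\psi\in C_0^\infty(P)^l .
\]
Since $\partial^\eta u(\cdot,1)$ is bounded, we may take $\psi=v(\cdot,1)$.
The integrand is homogeneous of degree $-\alpha-\bar\beta=-n$, so its integral
over $P\times\{1\}$ equals its integral over $\HH$. With $f=(f_\gamma)$ this
reads
\[
\bigl(A^{1/2}f,\ {\cal M}(\nu)A^{1/2}f\bigr)_{L_2(\HH)}=0 .
\]
By (\ref{sector}) and the spectral theorem, $f=0$. Then $u=0$, which is a
contradiction.
\done

\section{Proof of the main results and further comments}

\proofof{Proof of Theorem~\ref{main}} Recall that $\sigma\leq\sigma_1$.
Part (i) follows from Propositions~\ref{round} and \ref{one}. Part (ii)
follows from Lemma~\ref{star} and Proposition~\ref{one}, and part (iii) from
Lemma~\ref{star} and Proposition~\ref{half}.

If $P$ is not star-shaped, Theorem~\ref{mult} shows that every $\alpha$ with
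$0<\tau<n/2$ and $2\tau\notin\ZZ$ is attainable. The attainable numbers form a
closed set, and (iv) follows.
\done

\proofof{Proof of Corollary~\ref{besov}} Let $\theta=n/2-n/p-a$. The left side
of (\ref{region}) is $|\theta|$. Fix a real positive system $L$ of second
order. For $F\in C_0^\infty(K)$ let $u_F$ be the solution of
$Lu=\operatorname{div}F$ in the completion of $C_0^\infty(K)$ in the Dirichlet
norm.

The estimate (\ref{west}) holds with the same constant in all dilates
$R\,\Omega$. As $R\to\infty$, the corresponding solutions converge weakly to
$u_F$ in the Dirichlet norm. So (\ref{west}) holds in $K$.

For $F'\in C_0^\infty(K)$ put $F'_t(x)=e^{-nt/2}F'(e^{-t}x)$ and
\[
\Phi(t)=\int_K\langle\nabla u_F,F'_t\rangle\,dx
=\int_K\langle F,\nabla u_{F'_t}\rangle\,dx .
\]
The second equality is the symmetry of $L$. We have
$\|\rho^{-a}F'_t\|_{L_{p'}}=Ce^{\theta t}$ and
$\|\rho^aF'_t\|_{L_p}=Ce^{-\theta t}$. The two expressions for $\Phi$
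therefore give $|\Phi(t)|\leq Ce^{-|\theta t|}$. So the Fourier transform of
$\Phi$ is holomorphic in the strip $|\im z|<|\theta|$.

Let $L_\alpha:H_0^1(P)\to H^{-1}(P)$ and $\nabla_\alpha$ be the operators
induced by $L$ and $\nabla$ on functions of degree $1-\alpha$. Let
$\operatorname{div}_\alpha$ be induced by the divergence on functions of
degree $-\alpha$. The pencil $L_\alpha$ is Fredholm and is invertible for
$\re\alpha=n/2$. Its inverse is meromorphic, with poles exactly where
$1-\alpha$ is an exponent. The Mellin transform in $x_n$, at fixed $y$, turns
the map $F\mapsto\nabla u_F$ into multiplication by
$\Pi_\alpha=\nabla_\alpha L_\alpha^{-1}\operatorname{div}_\alpha$ on the line
$\re\alpha=n/2$ (cf.\ \cite{Ko}, \cite{KMR}).

Take
\[
F=x_n^{-n/2}\chi(\log x_n)F_0(y),\qquad F'=x_n^{-n/2}\chi(\log x_n)F_1(y),
\]
with $F_0,F_1\in C_0^\infty(P)$ and a real even $\chi\in C_0^\infty(\RR)$. Up
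to the sign of $z$, the Fourier transform of $\Phi$ is
\[
\Bigl(\int e^{izt}\chi(t)\,dt\Bigr)^2\,(\Pi_{n/2+iz}F_0,F_1).
\]
The operator $\nabla_\alpha$ is injective and $\operatorname{div}_\alpha$ has
dense range, so every pole of $L_\alpha^{-1}$ is a pole of this function for
suitable $\chi,F_0,F_1$. Hence $L$ has no exponent with $|\tau|<|\theta|$.
Since $L$ was arbitrary, $|\theta|\leq\sigma_1(K)$.
\done

Two comments are in order. The first concerns the class of operators. The
proof of Lemma~\ref{star} uses only that the form of $L$ is Hermitian and
controls $\|\nabla^mw\|_{L_2(\RR^n)}^2$. So parts (ii)--(iv) of
Theorem~\ref{main} remain true if $\sigma(K)$ is defined by means of all
self-adjoint systems satisfying the Legendre--Hadamard condition. The proof of
Proposition~\ref{round} does use the positivity of $A$.

The second comment concerns $L_p$ data. Let $n\geq4$, and let $P$ be smooth,
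strictly star-shaped and not convex. Then $\Omega=K\cap\{x_n<1\}$ is a
Lipschitz domain. Given $p>2(n-1)/(n-3)$, part (iii) provides a real positive
system of second order with a solution (\ref{hom}) whose gain satisfies
$\tau>0$ and $p\,(n/2-1-\tau)>n-1$. This solution has bounded boundary values
on $\partial\Omega$. Its nontangential maximal function, taken over cones of
large aperture, is comparable to $|x|^{1-n/2+\tau}$ near the vertex. So it
belongs to $L_2(\partial\Omega)$ but not to $L_p(\partial\Omega)$. By
uniqueness in the $L_2$ Dirichlet problem (\cite{DKV}, \cite{Sh}), the $L_p$
problem for this system is not solvable. Thus in no single one of these
domains, however close $P$ is to a ball, can the exponent $2(n-1)/(n-3)$ of
\cite{Sh} be raised independently of the system.

\end{document}
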